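\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\icx}{\preceq_{\mathrm{icx}}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Spend the Time Early:\\ A Short Proof That the Best Garbling Is No Garbling}
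\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Urgun and Whitmeyer show that a sender with convex delay costs gains nothing from clock-dominated garbling of Brownian evidence. Their proof imports the existence and the optimality of Root's embedding. This note proves their theorem, under the same hypotheses, from It\^o's formula and elementary analysis. \textit{One comparison of potentials} gives the terminal beliefs, the mean duration, and the ranking of delays.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A firm running a clinical trial and a prosecutor building a case face the same two choices: how much of the incoming evidence to show, and when to stop collecting it. Both want a favorable decision, and both pay for delay.

\citet[Theorem~4.2]{UW} prove that only the second choice matters, provided that public learning never gets ahead of the evidence. Whatever distribution of final beliefs such a policy produces, a fully transparent policy produces it too, with a delay that is smaller in the increasing convex order. Their reduction to a stopping problem is brief. The difficulty lies in the two results of \citet{COT} that they then invoke: some barrier rule produces the target distribution, and this rule has the least dispersed duration.

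This note proves the theorem without either result. The idea is that a target distribution assigns each belief a \textit{budget}, the expected time that the posterior may spend there. The transparent rule spends these budgets as early as possible. It keeps sampling at a belief until the budget is exhausted, and from then on it stops every path that arrives there.

Two short arguments make this rigorous. First, if budgets are reviewed only at multiples of \(1/n\), the rule is an explicit recursion, and it overspends by no more than one period's worth. In the limit it does not overspend (Lemma~\ref{lem:barrier}). Second, no competing rule can get ahead of it. On any interval of beliefs where a competitor has spent more, the transparent rule has at least as much probability mass, and all of that mass is still moving. A lead therefore cannot grow from zero (Lemma~\ref{lem:comparison}). The transparent rule's spending is thus trapped between the original policy's spending and the budget, and every assertion of the theorem follows.

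\S\ref{sec:model} recalls the model, \S\ref{sec:budgets} states the three lemmas, and \S\ref{sec:main} gives the theorem. The appendix contains complete proofs.

\subsection{Related Work}\label{sec:related}

The model and the theorem are due to \citet{UW}, who add time and delay costs to the problem of \citet{KG}.\footnote{\citet{BC} and \citet{HO} study persuasion through stopping alone. \citet{MS} compute the expected sampling cost of a distribution of posteriors.} The stopping rule is that of \citet{Root}, and its optimality is due to \citet{Rost}. The contribution here is only the proof.

Several proofs of the Root--Rost theorem are available.\footnote{See \citet{Obloj} and \citet{Hobson} for surveys. Most of the papers discussed here cover more general processes or initial laws than this note does.} Root treats finitely supported targets by a topological argument and passes to a limit. Rost uses the potential theory of Markov processes. \citet{CW} take existence as given and prove optimality by constructing a dual submartingale. \citet{BCH} derive both properties from a monotonicity principle for optimal embeddings. \citet{COT} use optimal stopping and time reversal for atomic targets, then an approximation of the target, and then a separate pathwise inequality for optimality.

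Two papers are closest. \citet{GOR} deduce optimality quickly from the same ordering of potentials that appears below. To reach that ordering, they show that embeddings give viscosity supersolutions of an obstacle problem, identify Root's rule with the solution, and prove a parabolic comparison theorem. Lemma~\ref{lem:comparison} obtains the ordering by counting probability mass, with no obstacle problem. \citet[\S3.1]{KK} describe, as a heuristic, the rule that closes a point once its potential reaches the target. They justify it by a discretization under density assumptions, on the way to proving that the barrier is continuous. Lemma~\ref{lem:barrier} implements their heuristic for every target.

Three further ingredients are borrowed. Potentials of stopped processes go back to \citet{Rost} and \citet{Chacon}, and Lemma~\ref{lem:time} is a standard occupation formula for them. Taking a limit of barriers and their entry times is Root's device. Integrating the positive part of a difference is the familiar use of the inequality of \citet{Kato}. Each is proved below in the form needed. What I have not seen elsewhere is the periodic-review construction with its one-step error bound, together with the direct mass comparison that delivers the embedding and its optimality at once.

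\section{Model}\label{sec:model}

The state \(\mu\) equals \(\mu_h\) with probability \(p_0\in(0,1)\) and \(\mu_\ell<\mu_h\) otherwise. Write \(\Pp^h\) and \(\Pp^\ell\) for the two conditional laws. The sender sees \(X_t=\mu t+\sigma B_t\), where the Brownian motion \(B\) is independent of \(\mu\). Put \(\kappa\coloneqq(\mu_h-\mu_\ell)/\sigma\). All filtrations are complete and right-continuous.

\begin{assumption}\label{ass:evidence}
The process \(X\) is adapted to \(\F=(\mathcal F_t)_{t\geq0}\). Under \(\Pp^\ell\), the process \(B^\ell_t\coloneqq(X_t-\mu_\ell t)/\sigma\) is an \(\F\)-Brownian motion. On each \(\mathcal F_t\), the density of \(\Pp^h\) with respect to \(\Pp^\ell\) is \(\exp(\kappa B^\ell_t-\kappa^2t/2)\).
\end{assumption}

Let \(P_t\coloneqq\Pp(\mu=\mu_h\mid\mathcal F_t)\), and let \(\F^P\) be the filtration it generates. By Bayes' rule and Girsanov's theorem, in either state the log odds of \(P\) are a Brownian motion with constant drift and volatility \(\kappa\). It\^o's formula gives the usual filtering equation
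\begin{equation}\label{eq:sde}
\dd P_t=\kappa P_t(1-P_t)\dd W_t,\qquad P_0=p_0,
\end{equation}
where \(W_t=B^\ell_t-\kappa\int_0^tP_s\dd s\) is the innovation Brownian motion.

A \textit{full-speed posterior} is any solution \(Q\) of \eqref{eq:sde}, in any filtration for which its driving process is a Brownian motion. Stopping times for \(Q\) refer to that filtration, so they may be randomized. The coefficient is locally Lipschitz, so \(Q\) has the law of \(P\). In particular, \(Q\) is a continuous martingale in \((0,1)\), and \(Q_t\) has a density for each \(t>0\).

The receiver observes a subfiltration \(\G=(\mathcal G_t)_{t\geq0}\) of \(\F\). Her belief \(\widehat P\) is the right-continuous version of \(\Pp(\mu=\mu_h\mid\mathcal G_t)\).

\begin{definition}\label{def:clock}
A \textit{clock-dominated public policy} \((\G,C,\tau)\) consists of such a filtration, an integrable \(\G\)-stopping time \(\tau\), and a nondecreasing, right-continuous, \(\G\)-adapted process \(C\) with \(0\leq C_t\leq t\). It is required that, possibly on an extension of the probability space, there be a full-speed posterior \(Q\) with filtration \(\mathbb J=(\mathcal J_s)_{s\geq0}\) such that, for every \(t\),
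\[
C_t\text{ is a }\mathbb J\text{-stopping time},\qquad
\mathcal G_t\subseteq\mathcal J_{C_t},\qquad\text{and}\qquad
\widehat P_t=Q_{C_t}.
\]
\end{definition}

For integrable random times, \(S\cx T\) means that \(\E[\phi(S)]\leq\E[\phi(T)]\) for all convex \(\phi\), and \(S\icx T\) means the same for all increasing convex \(\phi\). Since \((s-t)^+=s-t\wedge s\), the standard test for the convex order \citep[Theorem~3.A.1]{SS} reads
\begin{equation}\label{eq:cx}
S\cx T\iff\E[S]=\E[T]\text{ and }\E[t\wedge S]\geq\E[t\wedge T]\text{ for all }t\geq0.
\end{equation}

\section{Time Budgets and Transparent Stopping}\label{sec:budgets}

\subsection{Time Spent at a Belief}

Let \(S\) be a stopping time, possibly infinite, for a full-speed posterior \(Q\), and let \(\nu\) be a distribution on \((0,1)\). For \(t\geq0\) and \(x\in[0,1]\), define the \textit{potentials}
\[
u_S(t,x)\coloneqq\E|Q_{t\wedge S}-x|
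\qquad\text{and}\qquad
u_\nu(x)\coloneqq\int|y-x|\,\nu(\mathrm dy).
\]
Write \(a(x)\coloneqq\kappa^2x^2(1-x)^2\). Jensen's inequality and the It\^o isometry give
\begin{equation}\label{eq:step}
0\leq u_S(t+h,x)-u_S(t,x)\leq\kappa\sqrt h\qquad\text{for }h\geq0.
\end{equation}
In the variable \(x\), the function \(u_S\) is \(1\)-Lipschitz, with one-sided derivatives
\begin{equation}\label{eq:slopes}
\partial_x^+u_S=2\Pp(Q_{t\wedge S}\leq x)-1
\qquad\text{and}\qquad
\partial_x^-u_S=2\Pp(Q_{t\wedge S}<x)-1.
\end{equation}
In the same way, \(u_\nu\) determines \(\nu\). The growth of the potential records where the posterior spends its time.

\begin{lemma}\label{lem:time}
The measure \(\Pp(Q_t\in\mathrm dx,\ t<S)\dd t\) has a Lebesgue density \(q_S(t,x)\). For almost every \(x\in(0,1)\),
\begin{equation}\label{eq:growth}
u_S(t,x)=|p_0-x|+a(x)\int_0^tq_S(s,x)\dd s\qquad\text{for all }t\geq0.
\end{equation}
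In particular,
\begin{equation}\label{eq:time}
\E[t\wedge S]=\int_0^1\frac{u_S(t,x)-|p_0-x|}{a(x)}\dd x.
\end{equation}
\end{lemma}

If \(S\) is finite and \(Q_S\) has law \(\nu\), then \(u_S(t,x)\uparrow u_\nu(x)\) as \(t\to\infty\). So, up to a normalization, \(u_\nu(x)\) is the budget at belief \(x\), and \(u_S(t,x)\) is the amount spent by date \(t\).

\subsection{Stopping When the Budget Runs Out}

A \textit{barrier} is a closed set \(\calB\subseteq[0,\infty)\times[0,1]\) that contains \((s,x)\) whenever it contains \((t,x)\) and \(s\geq t\). Its \textit{entry time} is \(R\coloneqq\inf\{t\geq0\colon(t,P_t)\in\calB\}\), a possibly infinite \(\F^P\)-stopping time. The potential \(u_R\) is computed with \(P\).

\begin{lemma}\label{lem:barrier}
Let \(\nu\) be a distribution on \((0,1)\) with mean \(p_0\). There is a barrier \(\calB\) whose entry time \(R\) satisfies \(u_R(t,x)\leq u_\nu(x)\) for all \((t,x)\), with equality on \(\calB\).
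\end{lemma}

The lemma does not assert that \(R\) is finite or that it produces \(\nu\). Both facts will follow from the next comparison, which holds for every barrier.

\begin{lemma}\label{lem:comparison}
Let \(R\) be the entry time of a barrier \(\calB\), and let \(U\) be a stopping time for a full-speed posterior \(Q\). If \(u_U\leq u_R\) on \(\calB\), then \(u_U\leq u_R\) everywhere.
\end{lemma}

\section{Main Result}\label{sec:main}

\begin{theorem}[Urgun and Whitmeyer]\label{thm:main}
Under Assumption~\ref{ass:evidence}, let \((\G,C,\tau)\) be a clock-dominated public policy whose terminal belief \(\widehat P_\tau\) has law \(\nu\). Then some integrable \(\F^P\)-stopping time \(R^\nu\), which depends on the policy only through \(\nu\), satisfies
\[
\Law(P_{R^\nu})=\nu\qquad\text{and}\qquad R^\nu\cx C_\tau.
\]
Moreover, \(C_\tau\leq\tau\) almost surely, and hence \(R^\nu\icx\tau\).
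\end{theorem}

\paragraph{Proof sketch.} The time \(U\coloneqq C_\tau\) stops \(Q\) with law \(\nu\), so \(u_U\uparrow u_\nu\). Take \(R\) from Lemma~\ref{lem:barrier}. On the barrier, \(u_U\leq u_\nu=u_R\), so Lemma~\ref{lem:comparison} gives
\begin{equation}\label{eq:sandwich}
u_U(t,x)\leq u_R(t,x)\leq u_\nu(x)\qquad\text{for all }(t,x).
\end{equation}
By \eqref{eq:time}, the first inequality yields \(\E[t\wedge R]\geq\E[t\wedge U]\). As \(t\to\infty\), the outer terms of \eqref{eq:sandwich} meet, which forces \(\E[R]=\E[U]\) and \(\Law(P_R)=\nu\).

\medskip
The consequences that \citet{UW} list after their theorem follow as well.

\begin{corollary}\label{cor:payoffs}
Let \(F\) be bounded and measurable, and let \(c\colon[0,\infty)\to\mathbb R\) be increasing and convex. The supremum of \(\E[F(\widehat P_\tau)-c(\tau)]\) over clock-dominated public policies equals the supremum of \(\E[F(P_\rho)-c(\rho)]\) over integrable \(\F^P\)-stopping times \(\rho\). In the setting of Theorem~\ref{thm:main}:
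\begin{enumerate}[label=(\roman*),nosep,leftmargin=*]
\item every deterministic upper bound on \(\tau\) also bounds \(R^\nu\);
\item \(\E[c(R^\nu)]<\E[c(\tau)]\) when the right side is finite, \(c\) is strictly increasing, and \(\Pp(C_\tau<\tau)>0\);
\item \(\E[c(R^\nu)]<\E[c(C_\tau)]\) when the right side is finite, \(c\) is strictly convex, and the laws of \(R^\nu\) and \(C_\tau\) differ.
\end{enumerate}
\end{corollary}

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:time}}

\begin{proof}
The density \(q_S\) exists by the Radon--Nikodym theorem, because \(Q_t\) has a density for every \(t>0\). Let \(g\) be continuous with compact support in \((0,1)\). The function \(f(y)\coloneqq\int|y-x|g(x)\dd x\) satisfies \(f''=2g\), so It\^o's formula for \(f(Q_{t\wedge S})\) gives
\[
\begin{aligned}
\int_0^1g(x)\bigl(u_S(t,x)-|p_0-x|\bigr)\dd x
&=\E\int_0^{t\wedge S}g(Q_s)a(Q_s)\dd s\\
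&=\int_0^1g(x)a(x)\int_0^tq_S(s,x)\dd s\dd x.
\end{aligned}
\]
Hence, for almost every \(x\), \eqref{eq:growth} holds at all rational \(t\), and then at all \(t\) by continuity. Since \(\int_0^t\int_0^1q_S\dd x\dd s=\E[t\wedge S]\), \eqref{eq:time} follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:barrier}}

\begin{proof}
Fix \(n\geq1\). Define a barrier \(\calB_n\), with entry time \(R_n\), by
\[
\calB_n\coloneqq\bigcup_{k\geq0}\,[k/n,\infty)\times A_k,
\qquad
A_k\coloneqq\{x\in[0,1]\colon u_{R_n}(k/n,x)\geq u_\nu(x)\}.
\]
This is a recursion in \(k\), because \((k/n)\wedge R_n\) depends only on \(A_0,\dots,A_{k-1}\). Each \(A_k\) is closed and the union is locally finite, so \(\calB_n\) is closed. It contains \((0,0)\) because \(u_\nu(0)=p_0\). Two claims finish the argument.

\begin{claim}\label{claim:overshoot}
We have \(u_{R_n}\geq u_\nu\) on \(\calB_n\), and \(u_{R_n}\leq u_\nu+\kappa/\sqrt n\) everywhere.
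\end{claim}

The first bound holds because \(u_{R_n}\) is nondecreasing in \(t\). The second holds at \(t=0\) by Jensen's inequality. Suppose it holds at \(k/n\), and let \(k/n\leq t\leq(k+1)/n\). If \(x\notin A_k\), then \(u_{R_n}(k/n,x)<u_\nu(x)\), and \eqref{eq:step} gives the bound at \((t,x)\). If \(x\in A_k\), then from date \(k/n\) onward the continuous martingale \(M_s\coloneqq P_{s\wedge R_n}-x\) is absorbed at zero. Thus \(|M_t|=\operatorname{sgn}(M_{k/n})M_t\), and taking expectations gives \(u_{R_n}(t,x)=u_{R_n}(k/n,x)\). This completes the induction.

\begin{claim}\label{claim:limit}
There is a barrier \(\calB\), with entry time \(R\), such that, along a subsequence, every point of \(\calB\) is a limit of points of \(\calB_n\) and \(R_n\to R\) almost surely.
\end{claim}

On \([0,\infty)\times[0,1]\), the distance functions \(d_n\coloneqq\operatorname{dist}(\cdot,\calB_n)\) are \(1\)-Lipschitz, vanish at \((0,0)\), and are nonincreasing in \(t\). By the Arzel\`a--Ascoli theorem, we may pass to a subsequence that converges locally uniformly to some \(d\). Then \(\calB\coloneqq\{d=0\}\) is a barrier, and each of its points is a limit of points of \(\calB_n\).

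If \(r\coloneqq\liminf R_n\) is finite, then \(d_n(R_n,P_{R_n})=0\) yields \(d(r,P_r)=0\). So \(R\leq\liminf R_n\).

For the other direction, suppose \(R<\infty\), and choose \((t_n,x_n)\in\calB_n\) converging to \((R,P_R)\). In either state the log odds of \(P\) are a Brownian motion with drift. By the strong Markov property, almost surely every interval \((R,R+\varepsilon)\) contains dates \(s,s'\) with \(P_s<P_R<P_{s'}\). For large \(n\), we have \(t_n<s\wedge s'\) and \(P_s<x_n<P_{s'}\). The path then visits \(x_n\) between \(s\) and \(s'\), at which moment it is in \(\calB_n\). So \(R_n<R+\varepsilon\), which proves the claim.

\medskip
By bounded convergence, \(u_{R_n}(t_n,x_n)\to u_R(t,x)\) whenever \((t_n,x_n)\to(t,x)\). The bounds of Claim~\ref{claim:overshoot} therefore become \(u_R\geq u_\nu\) on \(\calB\) and \(u_R\leq u_\nu\) everywhere.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:comparison}}

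\begin{proof}
Put \(w\coloneqq u_U-u_R\) and \(D_t\coloneqq\{x\colon w(t,x)>0\}\). Both stopped processes have mean \(p_0\), so \(w(t,0)=w(t,1)=0\), and \(D_t\) is an open subset of \((0,1)\).

\begin{claim}\label{claim:mass}
For every \(t\), \(\Pp(Q_t\in D_t,\ t<U)\leq\Pp(P_t\in D_t,\ t<R)\).
\end{claim}

Let \((\alpha,\beta)\) be a component of \(D_t\). The function \(w(t,\cdot)\) is positive inside this interval and zero at its ends. By \eqref{eq:slopes},
\[
2\Pp(\alpha<Q_{t\wedge U}<\beta)-2\Pp(\alpha<P_{t\wedge R}<\beta)
=\partial_x^-w(t,\beta)-\partial_x^+w(t,\alpha)\leq0.
\]
Summing over components gives \(\Pp(Q_{t\wedge U}\in D_t)\leq\Pp(P_{t\wedge R}\in D_t)\). The left side is at least \(\Pp(Q_t\in D_t,\ t<U)\). The right side equals \(\Pp(P_t\in D_t,\ t<R)\): if \(R\leq t\), then \((t,P_R)\in\calB\), so \(P_R\notin D_t\) by hypothesis.

\begin{claim}
For every \(T\), \(w(T,\cdot)\leq0\).
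\end{claim}

By \eqref{eq:growth}, for almost every \(x\), the function \(w(\cdot,x)\) starts at zero and is absolutely continuous, with derivative \(a(x)(q_U-q_R)\). The chain rule for its positive part gives
\[
\frac{w(T,x)^+}{a(x)}=\int_0^T\1_{\{x\in D_t\}}\bigl(q_U(t,x)-q_R(t,x)\bigr)\dd t.
\]
Integrate over \(x\). Each density has mass at most \(T\) on \([0,T]\times(0,1)\), so Fubini's theorem applies, and Claim~\ref{claim:mass} yields
\[
\int_0^1\frac{w(T,x)^+}{a(x)}\dd x
=\int_0^T\bigl[\Pp(Q_t\in D_t,\ t<U)-\Pp(P_t\in D_t,\ t<R)\bigr]\dd t\leq0.
\]
Since \(w(T,\cdot)\) is continuous, it is nowhere positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Take \(Q\) and \(\mathbb J\) from Definition~\ref{def:clock}, and put \(U\coloneqq C_\tau\). Then \(U\leq\tau\), so \(U\) is integrable. As in \citet[Appendix~B.2]{UW}, monotonicity and right-continuity of \(C\) give
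\[
\{U<v\}=\bigcup_{r\in\mathbb Q_+}\bigl(\{\tau<r\}\cap\{C_r<v\}\bigr).
\]
This event lies in \(\mathcal J_v\) because \(\{\tau<r\}\in\mathcal G_r\subseteq\mathcal J_{C_r}\). So \(U\) is a \(\mathbb J\)-stopping time. The right-continuous processes \(\widehat P\) and \(Q_C\) are indistinguishable, so \(Q_U=\widehat P_\tau\). Hence \(\nu\) has mean \(p_0\), and \(u_U(t,x)\uparrow u_\nu(x)\) as \(t\to\infty\).

Let \(\calB\) and \(R^\nu\coloneqq R\) be given by Lemma~\ref{lem:barrier}. On \(\calB\) we have \(u_U\leq u_\nu=u_R\), so Lemma~\ref{lem:comparison} gives \eqref{eq:sandwich}. It follows that \(u_R(t,x)\uparrow u_\nu(x)\) as well. By \eqref{eq:time} and monotone convergence,
\[
\E[R]=\int_0^1\frac{u_\nu(x)-|p_0-x|}{a(x)}\dd x=\E[U]<\infty.
\]
In particular \(R\) is finite, and \(\E|P_R-x|=\lim_tu_R(t,x)=u_\nu(x)\) for every \(x\). Thus \(\Law(P_R)=\nu\).

Finally, \eqref{eq:time} and \eqref{eq:sandwich} give \(\E[t\wedge R]\geq\E[t\wedge U]\) for every \(t\), so \(R\cx U\) by \eqref{eq:cx}. Since \(U\leq\tau\), also \(R\icx\tau\).
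\end{proof}

\subsection{Proof of Corollary~\ref{cor:payoffs}}

\begin{proof}
Replacing a policy by \(R^\nu\) keeps the expectation of \(F\) and does not raise that of \(c\). Conversely, every integrable \(\F^P\)-stopping time defines a clock-dominated policy, with \(\G=\F^P\), \(C_t=t\), and \(Q=P\). So the two suprema agree.

For (i), if \(\tau\leq T\), then \(\E[(R^\nu-T)^+]\leq\E[(\tau-T)^+]=0\). For (ii), \(\E[c(R^\nu)]\leq\E[c(C_\tau)]<\E[c(\tau)]\). For (iii), write \(c(s)=c(0)+c_+'(0)s+\int_{(0,\infty)}(s-t)^+c''(\mathrm dt)\). The two times have equal means, so
\[
\E[c(C_\tau)]-\E[c(R^\nu)]
=\int_{(0,\infty)}\bigl(\E[(C_\tau-t)^+]-\E[(R^\nu-t)^+]\bigr)\,c''(\mathrm dt).
\]
The integrand is continuous and nonnegative, and it is not identically zero when the laws differ. Strict convexity means that \(c''\) charges every open interval, so the integral is positive.
\end{proof}

\end{document}
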